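# A Short Analysis of Subsampled Greedy, with Applications in Private Combinatorial Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghazi, Kamath, Kumar, Manurangsi, and Sealfon (ICML 2024) showed that decomposable monotone submodular maximization has an efficient *pure*-DP algorithm with approximation ratio $1-1/e-\eta$ and error $O(k\log(m/\beta)/(\eta\varepsilon))$. We give a shorter, self-contained proof based on one observation: the probability of each output of their algorithm is bounded by an exponential function of that output's value. Summing this bound over the bad outputs replaces both the error analysis of noisy greedy and the uniform convergence argument for the subsample. The same method proves their matroid and heavy hitter theorems. We also show that their set cover and clustering theorems follow from the main theorem by basic composition.

## 1 Introduction

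Many optimization problems ask for a small set of items that serves a population well, and the chosen set can reveal who belongs to that population. Differential privacy limits this leakage. A dataset is a finite multiset of user records, and $D+x$ denotes $D$ with one more user $x$.

**Definition 1.1** (Dwork et al., 2006). An algorithm $\mathcal M$ is *$\varepsilon$-DP* if, for all $D$ and $x$, the probabilities of any event under $\mathcal M(D)$ and $\mathcal M(D+x)$ are within a factor $e^\varepsilon$ of each other.

This is *pure* DP. *Approximate* DP also permits an additive slack $\delta$.

**Submodular Maximization.** Each user $x$ has a monotone submodular function $f_x:2^{[m]}\to[0,1]$, and we wish to maximize $F_D=\sum_{x\in D}f_x$. The feasible sets are either those of size $k$ or the independent sets of a rank-$k$ matroid. An output $S$ is a $\gamma$-approximation with error $\kappa$ if $F_D(S)\ge\gamma\,\mathrm{OPT}-\kappa$. Gupta et al. (2010) gave an approximate-DP greedy algorithm for the cardinality constraint, with ratio $1-1/e$ and error $O(k\log m\log(1/\delta)/\varepsilon)$. Chaturvedi et al. (2021) extended this approach to matroids.

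**Set Cover.** Each of $n$ users is an element, whose record is the nonempty list of those sets among $m$ that contain it. Following Gupta et al. (2010), the output is an ordering of the sets. Its cost is the number of sets that are the first to cover some element.

**Metric $k$-Means and $k$-Median.** The $n$ users are points of a public metric $([m],d)$ of diameter at most one. We seek $k$ centers $S$ minimizing $\mathrm{cost}(S;D)=\sum_{x\in D}d(x,S)^q$, where $q\in\{1,2\}$. Jones et al. (2021) gave an approximate-DP algorithm.

**Shifting Heavy Hitters.** At each time $t\in[T]$, each user occupies a bucket in $\mathcal Y$, and $w_t(y)$ counts the users in bucket $y$. The task is to report the crowded buckets online. Kaplan et al. (2021) gave an approximate-DP algorithm.

Ghazi et al. (2024) obtained nearly optimal pure-DP guarantees for all of these problems by running one-sidedly private algorithms on a random subsample. Their utility analysis for submodular maximization has three stages. It invokes the guarantee of Gupta et al. on the subsample, proves two-sided concentration simultaneously for all feasible sets, and transfers the guarantee back to the full dataset. Set Cover needs a separate algorithm and a longer induction. This raises the question we address: *can the utility be read directly from the output probabilities?*

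### 1.1 Our Results

We show that it can. The theorems below are due to Ghazi et al. (2024), apart from small improvements in the error terms; our contribution is the proofs. Throughout, $\varepsilon\in(0,1]$, $\beta,\eta\in(0,1)$, and $\log$ is base 2. All algorithms run in polynomial time.

**Monotone Submodular Maximization.** The main theorem is the following. Its complete proof consists of Section 3 and the first part of Section 4, and it cites no other result.

**Theorem 1.2.** *Under a cardinality constraint, there is an $\varepsilon$-DP algorithm that, with probability at least $1-\beta$, achieves a $(1-\frac1e-\eta)$-approximation with error*
$$\frac{4\,(k\log m+\log(1/\beta))}{\eta\varepsilon}.$$

For matroids, the original error is $O(\frac{k}{\eta\varepsilon}\log\frac{m}{\eta\beta})$. Our argument removes the $\eta$ inside the logarithm.

**Theorem 1.3.** *Under a matroid constraint, there is an $\varepsilon$-DP algorithm that, with probability at least $1-\beta$, achieves a $(1-\frac1e-\eta)$-approximation with error $O\big(\frac{k\log m+\log(1/\beta)}{\eta\varepsilon}\big)$.*

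**Set Cover and Clustering.** The next two results use Theorem 1.2 as a black box, with no further analysis of subsampling.

**Theorem 1.4.** *There is an $\varepsilon$-DP algorithm for Set Cover whose approximation ratio is $O\big(\log n+\frac{\log(m/\beta)}{\varepsilon}\big)$ with probability at least $1-\beta$.*

**Theorem 1.5.** *For metric $k$-median and $k$-means, there is an $\varepsilon$-DP algorithm whose cost is $O\big(\mathrm{OPT}+\frac{k\log(mn/\beta)}{\varepsilon}\big)$ with probability at least $1-\beta$.*

**Shifting Heavy Hitters.** The two lemmas behind Theorem 1.2 also give the streaming result.

**Theorem 1.6.** *Let $\tau\ge 64k\log(T|\mathcal Y|/\beta)/\varepsilon$. There is an $\varepsilon$-DP online algorithm with the following guarantee. Suppose each user occupies a bucket with $w_t(y)>\tau$ at most $k$ times. Then, with probability at least $1-\beta$, at all times $t$ it reports every $y$ with $w_t(y)\ge2\tau$ and no $y$ with $w_t(y)\le\tau$.*

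### 1.2 Technical Overview

**Bounding One Output at a Time.** The exponential mechanism of McSherry and Talwar (2007) has a very short utility proof: each bad output is exponentially unlikely, and there are few outputs. We apply that proof to the whole greedy algorithm at once.

Fix an optimum $O$ of the *full* dataset. We show that on *every* subsample $A$, any given sequence of choices ending in $S$ has probability at most
$$2^{\theta\,(F_A(S)-(1-1/e)F_A(O))}\qquad\text{for all }\theta\in[0,1].$$
This follows by raising the probability of each step to a suitable power in $[0,1]$, which can only increase it, so that the product telescopes.

**Averaging over the Subsample.** The exponent is a sum over the sampled users, so the expectation of the bound factorizes. The result is a bound of the same form in terms of $F_D$. We never show that individual greedy steps succeed, or that the subsample represents the dataset.

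For Theorem 1.2, the algorithm and the privacy argument are those of Ghazi et al. (2024). We include the latter for completeness.

## 2 Preliminaries

We write $\alpha=1-1/e$ and $F(c\mid S)=F(S\cup\{c\})-F(S)$, and assume $m\ge2$ and $1\le k\le m$. Running times refer to real arithmetic with value and independence oracles. They are in expectation when they depend on Laplace noise.

**Subsampling.** Let $p=1-e^{-\varepsilon}$, so that $p\ge\varepsilon/2$. A *subsample* $A$ of $D$ keeps each user independently with probability $p$. For an algorithm with finitely many outputs, $P_A(o)$ is the probability of output $o$ on input $A$. Its *subsampled version* outputs $o$ with probability $Q_D(o)=\mathbb E_A[P_A(o)]$.

**Standard Tools.** The set cover and clustering reductions use two facts (see Dwork and Roth, 2014). Adding independent $\mathrm{Lap}(1/\varepsilon)$ noise to counts of disjoint groups of users is $\varepsilon$-DP. Privacy parameters add under adaptive composition.

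## 3 Two Lemmas on Subsampling

The first lemma is the privacy observation of Ghazi et al. (2024).

**Lemma 3.1.** *If $P_{A+x}(o)\le2P_A(o)$ for all $A,x,o$, then the subsampled version is $\varepsilon$-DP.*

*Proof.* With $A$ a subsample of $D$, we have $Q_{D+x}(o)=(1-p)Q_D(o)+p\,\mathbb E_A[P_{A+x}(o)]$. This lies between $(1-p)Q_D(o)$ and $(1+p)Q_D(o)$. Finally, $1-p=e^{-\varepsilon}$ and $1+p\le e^{\varepsilon}$. ∎

The second is the usual moment estimate for independent coins.

**Lemma 3.2.** *For any numbers $t_x\in[-1,1]$,*
$$\mathbb E_A\Big[2^{\sum_{x\in A}t_x}\Big]\le2^{\,p\sum_{x\in D}(t_x+t_x^2)}.\tag{1}$$
*In particular, if $S$ is feasible, $O$ is optimal for $F_D$, and $a,\theta\in[0,1]$, then*
$$\mathbb E_A\Big[2^{\theta(F_A(S)-aF_A(O))}\Big]\le2^{\,p\theta(F_D(S)-(a-2\theta)\mathrm{OPT})}.\tag{2}$$

*Proof.* The left side of (1) equals $\prod_x(1+p(2^{t_x}-1))\le\exp\big(p\sum_x(2^{t_x}-1)\big)$. Since $e^u-1\le u+u^2$ for $|u|\le1$, we have $2^t-1\le(t+t^2)\ln2$, which gives (1). For (2), take $t_x=\theta(f_x(S)-af_x(O))$. Then $t_x^2\le\theta^2(f_x(S)+f_x(O))$, so $\sum_xt_x^2\le2\theta^2\,\mathrm{OPT}$. ∎

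## 4 Algorithm I: Subsampled Greedy

> **Algorithm 1** (Gupta et al., 2010; subsampled by Ghazi et al., 2024)
>
> 1. Draw a subsample $A$ of $D$, and set $S_0=\emptyset$.
> 2. For $i=1,\dots,k$, pick $c_i\notin S_{i-1}$ with probability proportional to $2^{F_A(c_i\mid S_{i-1})}$, and set $S_i=S_{i-1}\cup\{c_i\}$.
> 3. Return $S=S_k$.

*Proof of Theorem 1.2.* Fix a sequence $\mathbf c=(c_1,\dots,c_k)$ of distinct items. Given $A$, its probability is $P_A(\mathbf c)=\prod_i\pi_i$, where
$$\pi_i=\frac{2^{F_A(c_i\mid S_{i-1})}}{Z_i},\qquad Z_i=\sum_{c\notin S_{i-1}}2^{F_A(c\mid S_{i-1})}.$$

*Privacy.* Adding $x$ to $A$ multiplies the product of the numerators by $2^{f_x(S)-f_x(\emptyset)}\le2$, and it decreases no $Z_i$. So Lemma 3.1 applies.

*Utility.* Let $O$ be optimal for $F_D$, and put $g_i=F_A(O)-F_A(S_i)$ and $\rho=1-1/k$. By monotonicity and submodularity, $\sum_{c\in O\setminus S_{i-1}}F_A(c\mid S_{i-1})\ge g_{i-1}$. Hence $Z_i\ge2^{g_{i-1}/k}$, and
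$$\pi_i\le2^{(g_{i-1}-g_i)-g_{i-1}/k}=2^{\rho g_{i-1}-g_i}.$$
Let $\theta=\eta/2$. Since $\pi_i\le1$ and $\theta\rho^{k-i}\in[0,1]$ (with $0^0=1$),
$$P_A(\mathbf c)\le\prod_{i=1}^k\pi_i^{\theta\rho^{k-i}}\le2^{\theta(\rho^kg_0-g_k)}\le2^{\theta(F_A(S)-\alpha F_A(O))}.$$
The last step uses $\rho^k\le1/e$ and $g_0\le F_A(O)$. Averaging over $A$ with (2) gives
$$Q_D(\mathbf c)\le2^{\frac{p\eta}{2}\,(F_D(S)-(\alpha-\eta)\mathrm{OPT})}.$$
Let $\kappa=\frac{4}{\eta\varepsilon}\log(m^k/\beta)$. As $p\ge\varepsilon/2$, every sequence with $F_D(S)<(\alpha-\eta)\mathrm{OPT}-\kappa$ has probability at most $\beta/m^k$. There are at most $m^k$ sequences. ∎

Taking $\eta=1/32$ gives the form used in the reductions.

**Corollary 4.1.** *Let $C=128$. With probability at least $1-\beta$, Algorithm 1 returns $S$ with $F_D(S)\ge0.6\,\mathrm{OPT}-Ck\log(m/\beta)/\varepsilon$.*

### 4.1 Applications

#### 4.1.1 Matroid Constraint

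Like Ghazi et al., we subsample the private continuous greedy algorithm of Chaturvedi et al. (2021) and then choose among several roundings. The telescoping product above replaces the utility theorem of Chaturvedi et al. Appendix B has the proof.

#### 4.1.2 Set Cover

We run Algorithm 1 repeatedly on the uncovered elements, doubling the privacy budget each time. In each round we request as many sets as we can while keeping the additive error below a tenth of the uncovered elements. This rule needs no estimate of the optimum.

*Proof of Theorem 1.4.* First delete duplicate records. This maps neighboring datasets to equal or neighboring ones and changes no cost, so we may assume $1\le n\le2^m$. Put
$$\beta'=\frac{\beta}{2m},\qquad\Lambda=10C\log\frac m{\beta'},\qquad\varepsilon_j=2^{j-m-2}\varepsilon.$$
Let $u_j$ be the number of elements still uncovered before round $j$. In round $j=1,\dots,m$:

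1. Compute $\tilde u_j=u_j+\mathrm{Lap}(1/\varepsilon_j)$. Let $k_j$ be $\lfloor\varepsilon_j\tilde u_j/\Lambda-1/2\rfloor$, clipped to $\{0,\dots,m\}$.
2. If $k_j\ge1$, run Algorithm 1 with parameters $k_j,\varepsilon_j$ on the coverage function of the uncovered elements. Append any new sets to the ordering.

Finally, append the remaining sets. Given the earlier outputs, each user's coverage function depends only on that user's record. Since $\sum_{j\le m}2\varepsilon_j\le\varepsilon$, the algorithm is $\varepsilon$-DP.

With probability at least $1-\beta$, every call satisfies Corollary 4.1 with failure parameter $\beta'$, and every $|\tilde u_j-u_j|$ is at most $\Lambda/(2\varepsilon_j)$. Assume this, and let $\phi_j=\varepsilon_ju_j/\Lambda$. Then $\min\{m,\phi_j-2\}\le k_j\le\phi_j$.

Let $k^*\ge1$ be the size of an optimal cover. We claim that $\phi_j\le6k^*$ for all $j\le m+1$. Indeed, $\phi_1\le1$, and there are two cases.

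- If $\phi_j<k^*+2$, then $\phi_{j+1}\le2\phi_j\le6k^*$.
- Otherwise $k^*\le k_j\le\phi_j$. The round then covers at least $0.6u_j-k_j\Lambda/(10\varepsilon_j)\ge u_j/2$ new elements, so $\phi_{j+1}\le\phi_j$.

A round selects a set only if $\varepsilon_jn\ge1$, which holds for at most $\log n$ rounds. The cost is therefore at most
$$\sum_jk_j+u_{m+1}\le6k^*\log n+12k^*\Lambda/\varepsilon.\qquad∎$$

#### 4.1.3 Metric $k$-Means and $k$-Median

Up to its additive error, one call to Algorithm 1 halves the excess clustering cost. Thus $O(\log n)$ calls give a good set of $O(k\log n)$ centers, and a noisy histogram reduces these to $k$. Appendix C has the proof.

## 5 Algorithm II: Subsampled Threshold Tests

*Proof of Theorem 1.6.* Let $\theta=1/(8k)$ and draw a subsample $A$. As in Kaplan et al. (2021) and Ghazi et al. (2024), a user is *active* until the bucket it occupies has been reported $k$ times. At time $t$, report each $y$ with probability $\min\{1,2^{\theta(v-1.5p\tau)}\}$, where $v$ counts the active users of $A$ in $y$.

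Fix all the reports and add one user to $A$. No probability of a non-report increases. At most $k$ probabilities of reports increase, each by a factor of at most $2^\theta$. So Lemma 3.1 gives privacy.

For utility, fix $t$ and $y$, let $w=w_t(y)$, and let $N\ge v$ count all sampled users in $y$. We apply (1) with $t_x=\pm\theta$ for users in $y$ and $t_x=0$ for the others.

- If $w\le\tau$, then $\Pr[y\text{ is reported}]\le\mathbb E\,2^{\theta(N-1.5p\tau)}\le2^{p\theta((1+\theta)w-1.5\tau)}$.
- If $w\ge2\tau$, then $\Pr[N<1.5p\tau]\le\mathbb E\,2^{\theta(1.5p\tau-N)}\le2^{p\theta(1.5\tau-(1-\theta)w)}$.

Both bounds are at most $2^{-p\theta\tau/4}\le\beta/(T|\mathcal Y|)$. So with probability at least $1-\beta$, none of these events occurs, and only buckets with $w>\tau$ are reported. A user in a bucket with $w\ge2\tau$ has then been in at most $k-1$ earlier reports, and is active. Hence $v=N\ge1.5p\tau$, and that bucket is reported with certainty. ∎

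## 6 Conclusion and Open Questions

Subsampled greedy can be analyzed like a single exponential mechanism, by bounding the probability of each output and summing. Two questions are not settled by this argument. The loss $\eta$ comes from the quadratic term in (1); can an efficient pure-DP algorithm attain ratio exactly $1-1/e$ with error $O(k\log m/\varepsilon)$? Our proofs also rely on monotonicity, so they do not address the question of Ghazi et al. about non-monotone objectives.

## References

- V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala, V. Pandit. Local search heuristics for $k$-median and facility location problems. *SIAM J. Comput.*, 2004.
- G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.*, 2011.
- A. Chaturvedi, H. L. Nguyen, L. Zakynthinou. Differentially private decomposable submodular maximization. *AAAI*, 2021.
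- C. Chekuri, J. Vondrák, R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. *FOCS*, 2010.
- L. Dhulipala, G. Z. Li. Fine-grained privacy guarantees for coverage problems. arXiv:2403.03337, 2024.
- C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. *TCC*, 2006.
- C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy*. 2014.
- B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, A. Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. *ICML*, 2024. arXiv:2405.18534.
- A. Gupta, K. Ligett, F. McSherry, A. Roth, K. Talwar. Differentially private combinatorial optimization. *SODA*, 2010.
- A. Gupta, K. Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.
- C. Harshaw, M. Feldman, J. Ward, A. Karbasi. Submodular maximization beyond non-negativity: guarantees, fast algorithms, and applications. *ICML*, 2019.
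- M. Jones, H. L. Nguyen, T. Nguyen. Differentially private clustering via maximum coverage. *AAAI*, 2021.
- H. Kaplan, Y. Mansour, U. Stemmer. The sparse vector technique, revisited. *COLT*, 2021.
- I. Kotsogiannis, S. Doudalis, S. Haney, A. Machanavajjhala, S. Mehrotra. One-sided differential privacy. *ICDE*, 2020.
- G. Z. Li, D. Nguyen, A. Vullikanti. Differentially private partial set cover with applications to facility location. *IJCAI*, 2023.
- F. McSherry, K. Talwar. Mechanism design via differential privacy. *FOCS*, 2007.
- G. Nemhauser, L. Wolsey, M. Fisher. An analysis of approximations for maximizing submodular set functions—I. *Math. Program.*, 1978.
- S. Sakaue. Differentiable greedy submodular maximization: guarantees, gradient estimators, and applications. arXiv:2005.02578, 2020.
- R. Zadicario, T. Milo. Differentially private submodular maximization with a knapsack constraint. arXiv:2606.14951, 2026.
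- T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.*, 2006.

## A Additional Related Work

**Greedy and Gibbs Analyses.** The lower bound on $Z_i$ is the greedy inequality of Nemhauser et al. (1978). The weights $\rho^{k-i}$ come from unrolling their recurrence, and they appear explicitly in the distorted greedy algorithm of Harshaw et al. (2019). Sakaue (2020) analyzes greedy with softmax choices. Averaging an exponential weight over the data is a familiar step in the study of Gibbs estimators (e.g., Zhang, 2006). We are not aware of an earlier use of these ideas to bound the output probabilities of subsampled greedy.

**Private Submodular Maximization.** The hypothesis of Lemma 3.1 is a form of one-sided DP (Kotsogiannis et al., 2020). Dhulipala and Li (2024) give pure-DP coverage algorithms whose guarantees depend on how many sets can contain one element. Zadicario and Milo (2026) treat knapsack constraints for general low-sensitivity objectives. We know of no proof of Theorem 1.2 other than that of Ghazi et al.

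**Set Cover and Clustering.** Li et al. (2023) iterate private maximum coverage to obtain *partial* covers, using binary search for the optimum. Geometrically increasing budgets appear in the threshold-based Set Cover algorithm of Ghazi et al. Our reduction combines these ideas and sets $k_j$ from a noisy count. The route from a bicriteria clustering to a noisy histogram follows Jones et al. (2021) and Ghazi et al.

## B Matroid Constraint: Proof of Theorem 1.3

For $y,z\in[0,1]^m$, let $R(z,y)=\{u:z_u<y_u\}$. The multilinear extension of a set function $H$ is $\hat H(y)=\mathbb E_z[H(R(z,y))]$, with $z$ uniform. Besides Hoeffding's inequality, we cite one non-private result, which Ghazi et al. also use.

**Theorem B.1** (Swap rounding; Chekuri et al., 2010). *There is a randomized polynomial-time procedure that, given only a matroid and bases $B_1,\dots,B_L$, returns a base $S$ with $\mathbb E[H(S)]\ge\hat H(\frac1L\sum_t\mathbf 1_{B_t})$ for every submodular $H$.*

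Put $L=\lceil7/\eta\rceil$, $s=\lceil k^3L^7\ln(8m/\beta)\rceil$, and $h=\lceil(L+1)\ln(4/\beta)\rceil$. Step 2 below is the continuous greedy algorithm of Calinescu et al. (2011), as privatized by Chaturvedi et al. (2021).

> **Algorithm 2**
>
> 1. Draw a subsample $A$ and let $H=F_A/2$. Draw uniform $z^1,\dots,z^s$, and let $G(y)=\frac1s\sum_jH(R(z^j,y))$.
> 2. Start at $y=0$. In each pass $t=1,\dots,L$, build a base $B_t$ from $\emptyset$ in $k$ steps. In a step, pick $u\notin B_t$ with $B_t\cup\{u\}$ independent, with probability proportional to $2^{G(y+\mathbf 1_u/L)-G(y)}$. Add $u$ to $B_t$ and $\mathbf 1_u/L$ to $y$.
> 3. Run swap rounding $h$ times independently. Among the distinct results, return $S$ with probability proportional to $2^{H(S)}$.

**Privacy.** Fix the $z^j$, the rounding coins, and all choices in Steps 2 and 3. Add a user to $A$. The numerators in Step 2 telescope, so their product grows by a factor of at most $\sqrt2$. So does the numerator in Step 3, and no denominator decreases. Summing over the choices in Step 2 and averaging over the coins gives $P_{A+x}(S)\le2P_A(S)$. Lemma 3.1 applies.

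**Estimation and Rounding.** Fix $A$. Let $W$ be the maximum of $H$ over independent sets, let $y^t$ be $y$ after pass $t$, and put $g_t=W-\hat H(y^t)$. Let $\mathcal E$ be the event that both of the following hold:

- (i) $|G(y)-\hat H(y)|\le W/(kL^2)$ whenever $y$ is an average of $L$ indicator vectors of independent sets;
- (ii) some rounding $S'$ has $H(S')\ge\hat H(y^L)-W/L$.

Both are trivial if $W=0$, so suppose $W>0$. There are at most $(m+1)^{kL}$ vectors in (i), and for each of them $H(R(z,y))\in[0,LW]$ by subadditivity. By Hoeffding's inequality, (i) fails with probability at most $2(m+1)^{kL}e^{-2s/(k^2L^6)}\le\beta/4$.

For one rounding, $W-H(S')$ is nonnegative and has mean at most $g_L\le W$. By Markov's inequality, it exceeds $g_L+W/L$ with probability at most $L/(L+1)$. So (ii) fails with probability at most $\beta/4$, and $\Pr[\mathcal E\mid A]\ge1-\beta/2$.

**The Probability of One Output.** Fix $z^1,\dots,z^s$ satisfying (i) and a sequence of choices in Step 2. Let $b_1,\dots,b_k$ be the choices in pass $t$.

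Take a base of $H$-value $W$, and order it as $o_1,\dots,o_k$ so that $o_i$ is an allowed choice at step $i$. To do so, choose $o_k,o_{k-1},\dots$ in turn, augmenting $\{b_1,\dots,b_{i-1}\}$ from the $i$ unused elements.

If $y\le y^t$ is the current point at step $i$, then multilinearity, monotonicity, and submodularity give
$$\hat H(y+\mathbf 1_{o_i}/L)-\hat H(y)\ge\tfrac1L\,\mathbb E_z\big[H(o_i\mid R(z,y^t))\big].$$
The right sides sum to at least $g_t/L$. Step $i$ has probability at most $2^{G(y+\mathbf 1_{b_i}/L)-G(y+\mathbf 1_{o_i}/L)}$. By (i), the choices of pass $t$ therefore have conditional probability at most
$$2^{\,g_{t-1}-(1+1/L)g_t+2W/L^2}.$$
Raise the probability of pass $t$ to the power $(1+1/L)^{t-L-1}\le1$ and multiply over $t$. The exponents telescope. Since $(1+1/L)^{-L}\le1/e+1/L$ and $g_0\le W$, the whole sequence has probability at most
$$2^{(1/e+3/L)W-g_L}=2^{\hat H(y^L)-(\alpha-3/L)W}.$$
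Given roundings that satisfy (ii), Step 3 returns a particular $S$ with probability at most $2^{H(S)-\hat H(y^L)+W/L}$.

Let $a=\alpha-4/L\in[0,1]$, and let $O$ be optimal for $F_D$, so that $W\ge H(O)$. Multiplying the last two bounds and summing over the at most $m^{kL}$ sequences gives
$$\Pr[\text{output }S,\ \mathcal E\mid A]\le m^{kL}\,2^{H(S)-aH(O)}.$$

**Averaging.** A probability is at most its own $L$-th root. Take that root and apply (2) with $\theta=1/(2L)$:
$$\Pr[\text{output }S,\ \mathcal E]\le m^k\,2^{\frac p{2L}(F_D(S)-(\alpha-5/L)\mathrm{OPT})}.$$
Let $\kappa=\frac{2L}p\log(2m^{2k}/\beta)=O\big(\frac{k\log m+\log(1/\beta)}{\eta\varepsilon}\big)$. For every base with $F_D(S)<(\alpha-\eta)\mathrm{OPT}-\kappa$, the bound is at most $\beta/(2m^k)$. There are at most $m^k$ bases, and $\mathcal E$ fails with probability at most $\beta/2$. ∎

## C Metric $k$-Means and $k$-Median: Proof of Theorem 1.5

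We use the existence of polynomial-time, non-private $O(1)$-approximations for metric $k$-median and $k$-means (Arya et al., 2004; Gupta and Tangwongsan, 2008). Set $d(x,\emptyset)=1$ and $U_0=\emptyset$. The algorithm has three steps.

1. Let $\tilde n=n+\mathrm{Lap}(3/\varepsilon)$ and $J=\lceil\log\max\{2,\tilde n\}\rceil$.
2. For $j=1,\dots,J$, run Algorithm 1 with budget $\varepsilon_j=\frac\varepsilon9(2/3)^{J-j}$ on the functions $f_x(S)=d(x,U_{j-1})^q-d(x,U_{j-1}\cup S)^q$. Add its output to $U_{j-1}$ to form $U_j$.
3. Move each user to its nearest point of $U_J$, with fixed tie-breaking, to get $\hat D$. Add $\mathrm{Lap}(3/\varepsilon)$ to the count at each point of $U_J$, and round to the nearest nonnegative integer to get $\tilde D$. Return a non-private $O(1)$-approximation $S$ for $\tilde D$.

Each $f_x(S)$ is a maximum of nonnegative weights over $S$, so $f_x$ is monotone and submodular, with values in $[0,1]$. Each step is $(\varepsilon/3)$-DP.

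If $n\le6\ln(3/\beta)/\varepsilon$, every output meets the error bound. Otherwise $\tilde n\in[n/2,2n]$ with probability at least $1-\beta/3$, and we assume this.

Let $\Gamma_j=\mathrm{cost}(U_j;D)-\mathrm{OPT}$. In round $j$, the optimal centers have value at least $\max\{\Gamma_{j-1},0\}$. Apply Corollary 4.1 with $\beta_j=2^{j-J}\beta/6$. With probability at least $1-\beta/3$, every round satisfies $\Gamma_j\le\Gamma_{j-1}/2+Ck\log(m/\beta_j)/\varepsilon_j$. Hence
$$\Gamma_J\le\frac n{2^J}+\frac{9Ck}{\varepsilon}\sum_{i\ge0}\Big(\frac34\Big)^i\Big(i+\log\frac{6m}\beta\Big)=O\Big(\frac{k\log(m/\beta)}\varepsilon\Big).$$

Each of the at most $kJ$ noise variables $\xi$ in Step 3 has $\mathbb E\,e^{\varepsilon|\xi|/6}=2$, and rounding at most doubles its error. By Markov's inequality, with probability at least $1-\beta/3$, the total error in the counts is at most some $\Delta=O((k\log n+\log(1/\beta))/\varepsilon)$. Every center set then has costs on $\hat D$ and $\tilde D$ that differ by at most $\Delta$.

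For every center set $X$, the triangle inequality and $(u+v)^q\le2(u^q+v^q)$ give
$$\mathrm{cost}(X;D)\le2\,\mathrm{cost}(X;\hat D)+2\,\mathrm{cost}(U_J;D),$$
$$\mathrm{cost}(X;\hat D)\le2\,\mathrm{cost}(X;D)+2\,\mathrm{cost}(U_J;D).$$
Apply the first inequality to $S$ and the second to the optimal centers for $D$. Together with the approximation guarantee on $\tilde D$, this gives
$$\mathrm{cost}(S;D)=O\big(\mathrm{OPT}+\mathrm{cost}(U_J;D)+\Delta\big)=O\Big(\mathrm{OPT}+\frac{k\log(mn/\beta)}\varepsilon\Big).\qquad∎$$
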